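\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\Nag}{\mathcal{N}}
\newcommand{\soc}{\operatorname{soc}}

\title{Finite Generation of the Casimir Invariants\\ of Current Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the polynomial Casimir invariants of the current algebra
$\g\otimes A$, where $\g$ is a complex simple Lie algebra and $A$ is a
finite-dimensional commutative algebra. They form a ring isomorphic to the
centre of the enveloping algebra. For truncated current and multicurrent
algebras this is known to be a polynomial ring. We show that in general it
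need not even be finitely generated.

The failure begins in dimension six. We compute the ring for every $\g$ and
every $A$ of dimension at most five, and find that it is finitely generated.
For $A=\CC[s,t]/(s^4,s^2t,t^2)$ it is not finitely generated whenever $\g$ has
rank at least four and is not of type~$\mathsf A$.

A single algebra $A$ of dimension $26$ gives a counterexample for every $\g$,
including $\mathfrak{sl}_2$. Moreover, every invariant ring of Nagata's type
is a quotient of the ring of Casimirs of some $\g\otimes A$.
\end{abstract}

\section{Introduction}

This paper concerns the Casimir invariants of \emph{current algebras}
$\g\otimes A$, whose bracket is
\[
 [\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes ab .
\]
Throughout, $\g$ is a complex simple Lie algebra of rank $\ell$, and $A$ is a
finite-dimensional commutative associative algebra with unit. Such Lie
algebras occur in mechanics, where $\mathfrak{so}(3)\otimes\mathbb
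R[s]/(s^2)$ describes the heavy top, and more generally as the extensions
used to build Lie--Poisson brackets for several coupled
variables~\cite{Thiffeault}. In representation theory their Casimirs supply
the central characters, for instance in the study of category~$\mathcal
O$~\cite{ChaffeTopley}.

Write $\Cas(A)$ for the ring of polynomial Casimirs of $\g\otimes A$. For
$A=\CC$ it is a polynomial ring, by Chevalley's theorem. The same was proved
for $\CC[s]/(s^2)$ by Takiff~\cite{Takiff}, for $\CC[s]/(s^n)$ by Ra\"is and
Tauvel~\cite{RaisTauvel}, and for
$\CC[s_1,\dots,s_r]/(s_1^{n_1},\dots,s_r^{n_r})$ by Macedo and
Savage~\cite{MacedoSavage}. Panyushev and Yakimova~\cite{PanyushevYakimova}
extended these results to a class of nonreductive Lie algebras in place
of~$\g$. In all these cases $A$ has a one-dimensional socle.

What survives for a general $A$? The most basic question is whether finitely
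many Casimirs generate all the others. For arbitrary Lie algebras they need
not: Nagata's counterexample to Hilbert's fourteenth problem~\cite{Nagata} can
be built into a nilpotent Lie algebra~\cite{Dixmier}. A current algebra is
much more constrained, since it is perfect and its adjoint representation has
no composition factors other than copies of~$\g$. As far as we know, the
question has remained open for this class.

We answer it in the negative and locate the first failure. Our main results
are the following.
\begin{enumerate}
\item[(a)] If $\dim A\le5$, then $\Cas(A)$ is finitely generated for
every~$\g$.
\item[(b)] If $\ell\ge4$ and $\g$ is not of type $\mathsf A$, then $\Cas(A)$
is not finitely generated for either of the six-dimensional algebras
\begin{equation}
 A'=\CC[s,t]/(s^4,s^2t,t^2),\qquad A''=\CC[s,u,v]/(s^2,u^2,uv,v^2).
 \label{eq:six}
\end{equation}
\item[(c)] There is an algebra $A$ of dimension $26$ such that $\Cas(A)$ is
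not finitely generated for any~$\g$.
\end{enumerate}
In (b) and (c) the centre of $U(\g\otimes A)$ is therefore not Noetherian.
Note that $A'$ is defined by a monomial ideal in two variables. Macedo and
Savage treat the monomial ideals whose staircase is a rectangle, and the
staircase of $A'$ has just one more corner.

The proofs of (b) and (c) restrict the Casimirs to a subspace on which a
subgroup acts as in Nagata's construction. Gonz\'alez, Hering, Payne and
S\"u\ss~\cite{GHPS} used a related link between tangent data of torus actions
and blow-ups of projective space. The invariants that occur in (b) are jet
invariants in the sense of Linshaw, Schwarz and Song~\cite{LSS}. The Nagata
ring that we meet belongs to the eight vertices of a cube. It is a member of
the family, attached to nets of quadrics, whose finite generation was studied
by Totaro~\cite{Totaro}. We prove what we need about it directly, by the
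Cremona method of Mukai~\cite{Mukai}.

\subsection{Overview}

Section~\ref{sec:current} fixes notation and collects two standard tools. In
Section~\ref{sec:low} we compute the Casimirs of several families of algebras,
which together cover all dimensions up to five. Section~\ref{sec:torus}
passes from $\g$ to a maximal torus, and shows which rings then appear as
quotients of $\Cas(A)$. The counterexamples are constructed in
Section~\ref{sec:fail}. Section~\ref{sec:concl} discusses their sharpness and
the cases left open. The Cremona argument is in Appendix~\ref{app:cremona}.

\section{Current Algebras}
\label{sec:current}

We first write the Casimir condition in terms of $A$-modules. We then recall
how to recognize a complete list of invariants (Section~\ref{sec:complete})
and how to discard variables on which no Casimir depends
(Section~\ref{sec:elim}).

\subsection{The Casimir Condition}

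Let $G$ be the adjoint group of $\g$, and $T$ a maximal torus with Lie algebra
$\tor$. We fix root vectors $e_\alpha$ and a regular element $h\in\tor$, and
write $\tor^\perp$ for the sum of the root spaces. Let $P_1,\dots,P_\ell$ be
homogeneous generators of $\CC[\g]^G$. It is classical that their
differentials are independent exactly at the regular elements, whose
complement has codimension three (see~\cite{Kostant,Dixmier}). We also note
that
\begin{equation}
 h\quad\text{and}\quad e=\sum_{\alpha\ \text{simple}}e_\alpha
 \quad\text{have zero common centralizer in }\g .
 \label{eq:pair}
\end{equation}

For a finite-dimensional $A$-module $N$, the Lie algebra $\g\otimes A$ acts on
$\g\otimes N$ by
\[
 (\xi\otimes a)\cdot(x\otimes n)=[\xi,x]\otimes an .
\]
We denote its ring of polynomial invariants by
\[
 I(A,N)=\CC[\g\otimes N]^{\g\otimes A}.
\]
The Killing form $\kappa$ identifies the coadjoint representation with
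$\g\otimes A^*$, so that
\[
 \Cas(A)=I(A,A^*).
\]
This ring is graded, with $\CC$ in degree zero. Hence it is finitely generated
if and only if it is Noetherian. By Duflo's theorem~\cite{Duflo} it is
isomorphic to the centre of $U(\g\otimes A)$.

Every $A$ is a product of local algebras, and $\Cas(A_1\times
A_2)=\Cas(A_1)\otimes\Cas(A_2)$. We may thus assume that $A$ is local, with
maximal ideal $\m$. Its \emph{socle} $\soc A$ is the annihilator of $\m$. The
algebra is \emph{Gorenstein} if $\dim\soc A=1$, or equivalently if $A^*\cong
A$ as a module. For $x\in\g\otimes A$ we write $\bar x\in\g$ for its
reduction modulo~$\m$.

\subsection{A Completeness Criterion}
\label{sec:complete}

Let a Lie algebra $\q$ act linearly on a vector space $X$, and let
$f_1,\dots,f_m$ be homogeneous invariant polynomials. Suppose that
\begin{enumerate}
\item[(i)] $df_1,\dots,df_m$ are independent outside a closed set of
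codimension at least two;
\item[(ii)] at some point $x$, the subspace $\q\cdot x$ has codimension $m$.
\end{enumerate}
By (ii), the differential of any invariant $f$ is a linear combination of the
$df_i$ on a dense open set. So $f$ is algebraic over $\CC[f_1,\dots,f_m]$.
Panyushev, Premet and Yakimova~\cite[Theorem~1.1]{PPY} show that, for
homogeneous polynomials satisfying (i), every polynomial algebraic over
$\CC[f_1,\dots,f_m]$ belongs to it. Thus (i) and (ii) imply that
\emph{$f_1,\dots,f_m$ freely generate $\CC[X]^\q$}.

\subsection{Eliminating Variables}
\label{sec:elim}

The following argument is familiar from the theory of semidirect
products~\cite{Rais}. Let $M$ be an ideal of $A$ with annihilator $K$. Suppose
that some $\mu\in\g\otimes M^*$ has zero stabilizer in $\g\otimes(A/K)$. The
points $x\in\g\otimes A^*$ whose restriction $\mu$ has this property form a
dense open set.

For such an $x$ and for $\zeta\in\g\otimes M$, the vector $\zeta\cdot x$ is
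the functional $\eta\mapsto-\mu([\zeta,\eta])$. As $\zeta$ varies, the common
kernel of these functionals is the stabilizer of $\mu$ in $\g\otimes A$, which
is $\g\otimes K$. They therefore fill the fixed subspace $(\g\otimes
K)^\perp$. A Casimir has zero derivative along this subspace on a dense set,
and so it factors through $\g\otimes K^*$. Conversely, an invariant on
$\g\otimes K^*$ pulls back to a Casimir. Hence
\begin{equation}
 \Cas(A)=I(A,K^*).
 \label{eq:elim}
\end{equation}

For example, suppose that $\dim\soc A\ge2$. By \eqref{eq:pair} we can take
$M=\soc A$ and $K=\m$, which gives
\begin{equation}
 \Cas(A)=R(A)^G,\qquad\text{where}\quad
 R(A)=\CC[\g\otimes\m^*]^{\g\otimes\m}.
 \label{eq:R}
\end{equation}

\section{Casimir Invariants in Low Dimension}
\label{sec:low}

Three computations suffice for the algebras of dimension at most five. We
carry them out in turn and assemble them in Section~\ref{sec:table}. The first
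two are valid in every dimension.

\subsection{Gorenstein Algebras}
\label{sec:gor}

Here the method used for truncated current
algebras~\cite{RaisTauvel,MacedoSavage} carries over. We identify $A^*$ with
$A$ and extend $P=(P_1,\dots,P_\ell)$ to a polynomial map $\g\otimes A\to
A^\ell$. Its $\ell\dim A$ scalar components are homogeneous invariants.

The differential $dP(x):\g\otimes A\to A^\ell$ is $A$-linear. By Nakayama's
lemma it is onto whenever $\bar x$ is regular, so (i) holds. At $x=h\otimes1$
the tangent space to the orbit is $\tor^\perp\otimes A$, so (ii) holds.
Therefore $\Cas(A)$ is a polynomial ring in $\ell\dim A$ variables.

We shall also need $R(A)$ when $A\ne\CC$. The restriction $A^*\to\m^*$ has a
one-dimensional kernel, so $\m^*$ is isomorphic to the module $B=A/\soc A$.
Write $B=\CC\oplus\n$, with $\n$ the maximal ideal. On $\g\otimes B$ we take
as invariants the coordinates of $\bar x$ and the components of $P(x)$
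in~$\n^\ell$.

If $\bar x$ is regular, then $dP(x)$ maps $\g\otimes\n$ onto $\n^\ell$, which
gives (i). At $h\otimes1$ the tangent space to the orbit of $\g\otimes\m$ is
$\tor^\perp\otimes\n$. Its codimension is $\dim\g+\ell\dim\n$, which gives
(ii). Thus
\begin{equation}
 R(A)=\CC[\g]\,[f_1,\dots,f_{\ell(\dim A-2)}],
 \label{eq:RGor}
\end{equation}
where the $f_i$ are $G$-invariant and algebraically independent
over~$\CC[\g]$.

\subsection{Wedges of Gorenstein Algebras}
\label{sec:wedge}

Let $A_1,\dots,A_k$ be Gorenstein algebras different from $\CC$, with
$k\ge2$. Their \emph{wedge}, or fibre product over $\CC$, is
\[
 A=A_1\vee\dots\vee A_k=\CC\oplus\m_1\oplus\dots\oplus\m_k,
 \qquad \m_i\m_j=0\quad(i\ne j).
\]
Its socle has dimension $k$. The Lie algebra $\g\otimes\m$ is the direct sum
of the commuting ideals $\g\otimes\m_i$, so $R(A)$ is the tensor product of
the $R(A_i)$. From \eqref{eq:R} and \eqref{eq:RGor} we obtain a polynomial
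extension
\begin{equation}
 \Cas(A)=\CC[\g^{k}]^G\,[f_1,\dots,f_{\ell(\dim A-k-1)}].
 \label{eq:wedge}
\end{equation}
This ring is finitely generated because $G$ is reductive.

\subsection{The Exceptional Algebra}
\label{sec:exc}

Now let $A_{\rm ex}=\CC[s,t]/(s^3,s^2t,t^2)$. Its maximal ideal has basis
$s,t,s^2,st$, and its socle is spanned by $s^2$ and $st$. Write a point of
$\g\otimes\m^*$ as $(x_s,x_t,x_{ss},x_{st})$. The element $\xi_s\otimes
s+\xi_t\otimes t$ acts by
\[
 \delta x_s=[\xi_s,x_{ss}]+[\xi_t,x_{st}],\qquad
 \delta x_t=[\xi_s,x_{st}],\qquad \delta x_{ss}=\delta x_{st}=0,
\]
and $\g\otimes\soc A_{\rm ex}$ acts trivially. Introduce a symbol $\theta$
with $\theta^2=0$, and put
\[
 X=x_{st}+\theta x_{ss},\qquad Y=x_t+\theta x_s,\qquad
 \Xi=\xi_s+\theta\xi_t .
\]
The action becomes $\delta X=0$, $\delta Y=[\Xi,X]$.

The coordinates of $X$ and the $2\ell$ scalar components of $dP(X)Y$ are
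homogeneous invariants. The map $Y\mapsto dP(X)Y$ is onto whenever $x_{st}$ is
regular, so (i) holds. At $X=h$ the orbit has codimension $2\dim\g+2\ell$, so
(ii) holds. These invariants therefore freely generate $R(A_{\rm ex})$. The
components of $dP(X)Y$ are $G$-invariant, so \eqref{eq:R} again gives
\eqref{eq:wedge}, with $k=2$.

\subsection{Dimension at Most Five}
\label{sec:table}

There are $1,1,2,4,9$ local algebras of dimensions $1,\dots,5$, up to
isomorphism. Their maximal ideals are the normal forms of solvable extensions
of order at most four listed by Thiffeault~\cite[Section~4.6]{Thiffeault}; see
also Poonen~\cite{Poonen}. Table~\ref{tab:low} sorts them according to the
three computations above. We use the abbreviations
\begin{align*}
 J_n&=\CC[s]/(s^n), & Q_4&=\CC[s,t]/(s^2,t^2),\\
 S_5&=\CC[s,t]/(st,t^2-s^3), &
 Q_5&=\CC[s,t,u]/(st,su,tu,s^2-t^2,s^2-u^2).
\end{align*}

\begin{table}[ht]
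\centering
\begin{tabular}{clll}
\hline
$\dim A$ & Gorenstein & Wedges & Other\\
\hline
1 & $\CC$ & & \\
2 & $J_2$ & & \\
3 & $J_3$ & $J_2\vee J_2$ & \\
4 & $J_4,\ Q_4$ & $J_3\vee J_2,\ \ J_2\vee J_2\vee J_2$ & \\
5 & $J_5,\ S_5,\ Q_5$ & $J_4\vee J_2,\ \ Q_4\vee J_2,\ \ J_3\vee J_3,$
  & $A_{\rm ex}$\\
  & & $J_3\vee J_2\vee J_2,\ \ J_2\vee J_2\vee J_2\vee J_2$ & \\
\hline
\end{tabular}
\caption{The local algebras of dimension at most five.}
\label{tab:low}
\end{table}

Every entry has been treated, which proves statement (a) in a more precise
form.

\begin{result}\label{res:low}
Let $A$ be local of dimension at most five, and let $k=\dim\soc A$. If $k=1$,
then $\Cas(A)$ is a polynomial ring in $\ell\dim A$ variables. If $k\ge2$, it
is a polynomial ring over $\CC[\g^k]^G$ in $\ell(\dim A-k-1)$ variables.
Consequently $\Cas(A)$ is finitely generated for every $A$ of dimension at
most five, local or not.
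\end{result}

\section{Reduction to a Torus}
\label{sec:torus}

To show that a ring is not finitely generated, it is enough to find a quotient
that is not. In Section~\ref{sec:restrict} we produce quotients by freezing
one variable at the regular element $h$. In Section~\ref{sec:semi} we relate
them to Casimirs. Throughout, $B$ is a local algebra with maximal ideal $\n$,
and $N$ is a finite-dimensional $B$-module.

\subsection{Restriction to a Regular Element}
\label{sec:restrict}

The group of $B$-points $G(B)=G\ltimes\exp(\g\otimes\n)$ is a connected
complex algebraic group with Lie algebra $\g\otimes B$, so the two have the
same invariants. Its subgroup $T(B)=T\times\exp(\tor\otimes\n)$ fixes
$h\otimes1$. We thus have a homomorphism
\begin{equation}
 I(B,B\oplus N)\longrightarrow\CC[\g\otimes N]^{T(B)},\qquad
 f\longmapsto f(h\otimes1,\,\cdot\,).
 \label{eq:restrict}
\end{equation}
We show that it is onto.

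Let $\Delta$ be the discriminant on $\g$, which is nonzero exactly on the set
$\g_{\rm rs}$ of regular semisimple elements. Let $\Gamma$ be the normalizer
of $T$, and $W=\Gamma/T$ the Weyl group. The map
\[
 G\times\tor_{\rm reg}\longrightarrow\g_{\rm rs},\qquad (g,a)\longmapsto ga,
\]
is a principal $\Gamma$-bundle. By infinitesimal lifting, it induces on
$B$-points a smooth surjective morphism
\begin{equation}
 G(B)\times\tor_{\rm reg}(B)\longrightarrow
 \Omega=\{x\in\g\otimes B:\Delta(\bar x)\ne0\}.
 \label{eq:bundle}
\end{equation}
The fibres are the orbits of $\Gamma(B)=\Gamma\,T(B)$, acting by
$(g,a)\mapsto(g\gamma^{-1},\gamma a)$.

Take $\varphi\in\CC[\g\otimes N]^{T(B)}$. Choose a polynomial $\chi$ on $\tor$
with $\chi(h)=1$ and $\chi(wh)=0$ for $w\ne1$. With representatives $\dot
w\in\Gamma$, put
\[
 \Phi(a,n)=\sum_{w\in W}\chi(w\bar a)\,\varphi(\dot w n),
 \qquad a\in\tor\otimes B,\quad n\in\g\otimes N .
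\]
This function is $\Gamma(B)$-invariant, and $\Phi(h\otimes1,n)=\varphi(n)$.
For each $n$, the function $\Phi(a,g^{-1}n)$ is therefore constant on the
fibres of \eqref{eq:bundle}. A regular function that is constant on the fibres
of a smooth surjection of varieties descends to the base. So there is a
regular function $\Psi$ on $\Omega\times(\g\otimes N)$ with
\[
 \Psi(ga,n)=\Phi(a,g^{-1}n),
\]
and this formula shows that $\Psi$ is $G(B)$-invariant. For large $m$ the
product
\[
 \bigl(\Delta(\bar x)/\Delta(h)\bigr)^m\,\Psi(x,n)
\]
is an invariant polynomial, and its restriction is $\varphi$.

\begin{result}\label{res:onto}
The homomorphism \eqref{eq:restrict} is surjective.
\end{result}

\subsection{Semidirect Sums}
\label{sec:semi}

Given a $B$-module $L$, form the algebra $A=B\ltimes L^*$, in which $L^*$ is
an ideal of square zero. Then $A^*=B^*\oplus L$ as a $B$-module, so
restriction to $\g\otimes L$ maps $\Cas(A)$ into $I(B,L)$. Conversely, the
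ideal $L^*$ acts trivially on the quotient module $L$ of $A^*$. Hence every
element of $I(B,L)$ pulls back to a Casimir, whose restriction is the element
we started from. We get a surjection
\begin{equation}
 \Cas(B\ltimes L^*)\longrightarrow I(B,L).
 \label{eq:semi}
\end{equation}

As a first application, take $L=B\oplus N\oplus\CC$, where $\CC=B/\n$. By
\eqref{eq:semi} and Result~\ref{res:onto}, the Casimirs map onto the
$T(B)$-invariants of $(\g\otimes N)\oplus\g$. Fix a root $\alpha$, and
restrict further to the affine subspace
\[
 \{(e_\alpha\otimes n,\ e_{-\alpha}):n\in N\}.
\]
The group $\exp(\tor\otimes\n)$ preserves this subspace, and acts on $n$
through the whole multiplicative group $1+\n$. The restrictions thus lie in
$\CC[N]^{1+\n}$.

Every homogeneous $\varphi\in\CC[N]^{1+\n}$ arises in this way. Indeed, let
$n_\alpha\in N$ be the $e_\alpha$-component of the first variable, and $z$ the
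$e_{-\alpha}$-coordinate of the second. Then
$\varphi(n_\alpha)\,z^{\deg\varphi}$ is $T(B)$-invariant and restricts
to~$\varphi$.

\begin{result}\label{res:univ}
For every local algebra $B$, every $B$-module $N$ and every $\g$, the ring
$\CC[N]^{1+\n}$ is a quotient of $\Cas(A)$, where $A=B\ltimes(B\oplus
N\oplus\CC)^*$.
\end{result}

\section{Failure of Finite Generation}
\label{sec:fail}

We now specialize to $\n^2=0$. Section~\ref{sec:had} gives a condition under
which $I(B,B\oplus N)$ is not finitely generated. We then meet this condition
in two ways, first with the roots of $\g$ and then with the module~$N$.

\subsection{Hadamard Systems}
\label{sec:had}

Linear forms $p_1,\dots,p_r$ on a vector space $V$ define a \emph{Nagata
action} of $V$ on $\CC^{2r}$,
\begin{equation}
 x_i\longmapsto x_i,\qquad y_i\longmapsto y_i+p_i(\xi)\,x_i,\qquad \xi\in V .
 \label{eq:nagata}
\end{equation}
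Its invariant ring is graded by the degree $c_i$ in each pair $(x_i,y_i)$ and
by the total degree $d$ in the $y_i$. An element that is homogeneous for all
these gradings is called \emph{multihomogeneous}.

We say that eight forms make up a \emph{Hadamard system} if $p_1,\dots,p_4$
are independent and
\[
 p_{4+j}=\sum_{i=1}^4H_{ji}\,p_i,\qquad j=1,\dots,4,
\]
where $H$ is an orthogonal matrix with all entries $\pm\frac12$. No two of
these forms are proportional. Let $\Nag$ be the invariant ring of the
corresponding action. In Appendix~\ref{app:cremona} we prove the following.

\begin{result}\label{res:nagata}
No finitely generated subalgebra of $\Nag$ contains the squares of all
multihomogeneous elements of~$\Nag$.
\end{result}

Now let $B=\CC\oplus U$ with $U^2=0$, and choose
$\lambda_1,\dots,\lambda_r\in U^*$. Define a $B$-module $N$ with basis
$v_1,v_1',\dots,v_r,v_r'$ by
\begin{equation}
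 u\,v_k=\lambda_k(u)\,v_k',\qquad u\,v_k'=0,\qquad u\in U .
 \label{eq:module}
\end{equation}
The action of $1+U$ on $N$ is \eqref{eq:nagata} for the forms $\lambda_k$. So
Result~\ref{res:univ} already shows that the invariant ring of any Nagata
action is a quotient of some $\Cas(A)$. To obtain smaller algebras we use more
than one root.

Write the part of a point of $\g\otimes N$ lying in $\tor^\perp\otimes N$ as
\[
 \sum_{\alpha,k}e_\alpha\otimes(x_{\alpha k}v_k+y_{\alpha k}v_k').
\]
We have $T(B)=T\times(\tor\otimes U)$. The torus $T$ scales both $x_{\alpha
k}$ and $y_{\alpha k}$ by the character $\alpha$, while $\xi\in\tor\otimes U$
acts by
\[
 y_{\alpha k}\longmapsto
 y_{\alpha k}+(\alpha\otimes\lambda_k)(\xi)\,x_{\alpha k}.
\]

Suppose that eight of the forms, say $p_i=\alpha_i\otimes\lambda_{k_i}$, make
up a Hadamard system. Then the sixteen pairs $(\pm\alpha_i,k_i)$ are distinct.
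Denote their coordinates by $x_i^\pm,y_i^\pm$. Let $\Sigma\subset\g\otimes N$
be the subspace on which
\[
 x_i^-=x_i^+,\qquad y_i^-=-y_i^+,
\]
and all remaining coordinates vanish. It is stable under $\tor\otimes U$,
which acts on the coordinates $(x^+,y^+)$ by \eqref{eq:nagata}. Restriction to
$\Sigma$ thus maps $\CC[\g\otimes N]^{T(B)}$ into $\Nag$.

For a multihomogeneous $\varphi\in\Nag$, consider
\[
 \varphi(x^+,y^+)\,\varphi(x^-,-y^-).
\]
Both factors are invariant under $\tor\otimes U$, and their weights under $T$
are opposite. The product is therefore $T(B)$-invariant, and its restriction
to $\Sigma$ is $\varphi^2$. Combining this with Result~\ref{res:onto}, we
obtain a homomorphism $I(B,B\oplus N)\to\Nag$ whose image contains every such
square. Result~\ref{res:nagata} now yields the condition we wanted.

\begin{result}\label{res:crit}
If the forms $\alpha\otimes\lambda_k$ on $\tor\otimes U$ include a Hadamard
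system, then $I(B,B\oplus N)$ is not finitely generated.
\end{result}

\subsection{Dimension Six}

Let $A$ be one of the algebras \eqref{eq:six}. Take the ideal $M=(s^2,t)$ in
$A'$, or $M=(u,v)$ in $A''$. In both cases $M^2=0$, the quotient $B=A/M$ is
$\CC[s]/(s^2)$, and $M$ is a free $B$-module of rank two. Hence $M$ is its own
annihilator, and $M^*\cong B\oplus B$. By \eqref{eq:pair}, the point
$(h\otimes1,e\otimes1)$ has zero stabilizer in $\g\otimes B$. So
\eqref{eq:elim} gives
\[
 \Cas(A)=I(B,B\oplus B).
\]

The second copy of $B$ is the module \eqref{eq:module} with $U=\CC s$, $r=1$
and $\lambda_1(s)=1$. The forms in Result~\ref{res:crit} are then simply the
roots of $\g$.

Every irreducible root system of rank at least four, other than $\mathsf
A_\ell$, contains the vectors $\pm\varepsilon_i\pm\varepsilon_j$, $1\le
i<j\le4$, for suitable orthogonal $\varepsilon_i$ of equal length. For
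$\mathsf B_\ell$, $\mathsf C_\ell$, $\mathsf D_\ell$ and $\mathsf F_4$ this is
visible in the usual coordinates, and $\mathsf E_6$, $\mathsf E_7$, $\mathsf
E_8$ contain $\mathsf D_4$. Consider the two sets of four roots
\[
 \{\varepsilon_1\pm\varepsilon_2,\ \varepsilon_3\pm\varepsilon_4\},\qquad
 \{\varepsilon_1\pm\varepsilon_3,\ \varepsilon_2\pm\varepsilon_4\}.
\]
Normalize the $\varepsilon_i$ to have length one. Each set is an orthogonal
basis of the same space, with squared lengths $2$. Every inner product between
the two sets is $\pm1$. The transition matrix is therefore orthogonal with
entries $\pm\frac12$, and the eight roots make up a Hadamard system. This
proves statement~(b).

\begin{result}\label{res:six}
If $\ell\ge4$ and $\g$ is not of type $\mathsf A$, then $\Cas(A')$ and
$\Cas(A'')$ are not finitely generated.
\end{result}

Some hypothesis on $\g$ is necessary here. For $\g=\mathfrak{sl}_2$ and
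$X_1,X_2\in\g\otimes B$, the $B$-valued products $\kappa(X_i,X_j)$ have six
scalar components. Their differentials are independent when $\bar X_1$ and
$\bar X_2$ are independent, which fails only in codimension two. A generic
orbit has codimension six. By Section~\ref{sec:complete}, $\Cas(A')$ is in
this case a polynomial ring in six variables.

\subsection{Arbitrary Simple Lie Algebras}

For a general $\g$ we place the Hadamard system in the module. Take $U=\CC^4$
and $r=8$, and let $\lambda_1,\dots,\lambda_8$ be a Hadamard system on $U$.
For instance, take the four coordinates together with the rows of
\[
 H=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
For any one root $\alpha$, the forms $\alpha\otimes\lambda_k$ again make up a
Hadamard system. Put
\begin{equation}
 A=B\ltimes(B\oplus N)^*,\qquad \dim A=5+5+16=26 .
 \label{eq:26}
\end{equation}
By \eqref{eq:semi}, the ring $\Cas(A)$ maps onto $I(B,B\oplus N)$.
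Result~\ref{res:crit} then proves statement~(c).

\begin{result}\label{res:all}
The local algebra \eqref{eq:26} satisfies $\m^3=0$, and $\Cas(A)$ is not
finitely generated for any simple~$\g$.
\end{result}

\section{Conclusions}
\label{sec:concl}

We have shown that the centre of the enveloping algebra of a current algebra
need not be finitely generated. By Section~\ref{sec:low}, it is finitely
generated for every $\g$ if the local algebra $A$ satisfies any one of the
conditions
\[
 \dim A\le5,\qquad \dim\m/\m^2\le1,\qquad \dim\soc A=1,\qquad \m^2=0 .
\]
(In the second case $A=J_n$. In the fourth it is $\CC$, $J_2$, or a wedge of
copies of $J_2$.) None of these conditions can be relaxed by one step. The
algebra $A'$ has dimension six, two generators and a two-dimensional socle,
and $A''$ has $\m^3=0$.

The three counterexample algebras have rational structure constants, and
forming invariants commutes with extension of the ground field. The
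counterexamples therefore persist for real forms of $\g$. In particular, the
polynomial Casimirs of a Lie--Poisson bracket on $26$ copies of
$\mathfrak{so}(3)^*$ can fail to be finitely generated.

For types $\mathsf A_\ell$, $\mathsf B_2$, $\mathsf B_3$, $\mathsf C_3$ and
$\mathsf G_2$ we have not determined the least dimension of a counterexample.
Our results place it between $6$ and $26$. For every other type it is exactly
six. We also do not know whether, for $\mathfrak{sl}_2$, there is a
counterexample $A$ with two generators.

\appendix

\section{Proof of Result~\ref{res:nagata}}
\label{app:cremona}

We first describe the multihomogeneous invariants as forms in four variables.
Such an element of $\Nag$, of degrees $(c_1,\dots,c_8;d)$, can be written as
\[
 \varphi=x_1^{c_1}\cdots x_8^{c_8}\;\widetilde F(y_1/x_1,\dots,y_8/x_8),
\]
where $\widetilde F$ is a form of degree $d$, and of degree at most $c_i$ in
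its $i$th variable. Invariance means that $\widetilde F$ is unchanged by all
translations $(u,Hu)$, $u\in\CC^4$. Equivalently,
\[
 \widetilde F(w,w')=F(w-H^{T}w'),\qquad w,w'\in\CC^4,
\]
for a form $F$ of degree $d$ on $\CC^4$.

Let $q_1,\dots,q_4$ be the standard basis of $\CC^4$, and put
$q_{4+j}=-H^Tq_j$. Write $\deg_qF$ for the degree of $F(z+\tau q)$ in $\tau$.
Then the nonzero invariants of degrees $(c;d)$ correspond to the nonzero forms
$F$ of degree $d$ satisfying
\begin{equation}
 \deg_{q_i}F\le c_i,\qquad i=1,\dots,8 .
 \label{eq:bounds}
\end{equation}
For $q\ne0$, choosing $q$ as a basis vector shows that
\begin{equation}
 \deg_qF=d-\operatorname{mult}_qF,
 \label{eq:mult}
\end{equation}
where $\operatorname{mult}_qF$ is the order of vanishing of $F$ at $q$, or at
any nonzero multiple of~$q$.

Put $C=c_1+\dots+c_4$ and $C'=c_5+\dots+c_8$. Given a nonzero $F$ satisfying
\eqref{eq:bounds}, define its Cremona transform
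\[
 F^\sigma(z)=z_1^{c_1}\cdots z_4^{c_4}\,F(1/z_1,\dots,1/z_4).
\]
This is a nonzero polynomial, homogeneous of degree $C-d$, and
$\deg_{q_i}F^\sigma\le c_i$ for $i\le4$.

For $j>4$, all coordinates of the point $2q_j$ are $\pm1$. The inversion fixes
this point and is a local isomorphism there, and the monomial factor does not
vanish there. Hence $F$ and $F^\sigma$ vanish to the same order at $2q_j$. By
\eqref{eq:mult},
\[
 \deg_{q_j}F^\sigma\le c_j+C-2d,\qquad j=5,\dots,8 .
\]

Let $\mathcal S$ be the set of triples $(C,C',d)$ of nonzero multihomogeneous
elements of $\Nag$. We have shown that $\mathcal S$ is stable under
\[
 \sigma:(C,C',d)\longmapsto(C,\ C'+4C-8d,\ C-d).
\]
Since $H$ is orthogonal, the vectors $q_1,\dots,q_4$ also have all coordinates
$\pm\frac12$ in the basis $q_5,\dots,q_8$. So $\mathcal S$ is stable as well
under the map $\sigma'$ obtained by exchanging the roles of $C$ and~$C'$.

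In the coordinates $\delta=C+C'-4d$, $\rho=C'-C$ and $d$, these maps are
\begin{align*}
 \sigma(\delta,\rho,d)&=\bigl(\delta,\ 2\delta-\rho,\
   d+\tfrac12(\delta-\rho)\bigr),\\
 \sigma'(\delta,\rho,d)&=\bigl(\delta,\ -2\delta-\rho,\
   d+\tfrac12(\delta+\rho)\bigr).
\end{align*}
Both are involutions, and induction gives, for every $n\in\mathbb Z$,
\begin{equation}
 (\sigma'\sigma)^n(\delta,\rho,d)
 =(\delta,\ \rho-4n\delta,\ d-n\rho+2n^2\delta).
 \label{eq:orbit}
\end{equation}
On $\mathcal S$ the last coordinate is never negative. Letting
$n\to\pm\infty$, we see that every point of $\mathcal S$ has either
$\delta>0$, or $\delta=\rho=0$.

Now suppose that a finitely generated subalgebra of $\Nag$ contains the
squares of all multihomogeneous elements. Its generators have finitely many
multihomogeneous components, and these lie in $\Nag$. By the last paragraph
there is a constant $b$ such that
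\begin{equation}
 |\rho|\le b\,\delta
 \label{eq:cone}
\end{equation}
holds for all of them. Degrees add under multiplication, so \eqref{eq:cone}
holds for every nonzero multihomogeneous element of the subalgebra. It holds
in particular for each $\varphi^2$, and hence throughout~$\mathcal S$.

However, the invariant $x_1$ has $(\delta,\rho,d)=(1,-1,0)$. By
\eqref{eq:orbit}, the set $\mathcal S$ contains points with $\delta=1$ and
$\rho=-1-4n$ for every $n$. This contradicts \eqref{eq:cone} and completes the
proof.

\end{document}
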